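\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\topdeg}{topdeg}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\MM}{\mathbb M}
\newcommand{\RG}{\mathrm R\Gamma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
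\newtheorem{cor}[thm]{Corollary}
\newtheorem{data}[thm]{Data}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}

\title{Cohen--Macaulay Rees rings and special fibers of ideals of submaximal minors and Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be the ideal of submaximal minors of an ordinary or symmetric $n\times n$ matrix, or of size $2n-2$ Pfaffians of an alternating $2n\times 2n$ matrix, over a polynomial ring in $d$ variables of characteristic zero. Assume that $I$ has generic height and satisfies $G_d$. For linear entries and $n\ge7$, we determine exactly when the Rees ring and the special fiber of $I$ are Cohen--Macaulay. The two properties are equivalent. They hold if and only if $d$ falls short of the number of independent entries by at most $4$, $3$, or $7$, respectively, or the matrix is symmetric and $d\le5$. In particular, the reciprocal variety of a general linear space of symmetric matrices is almost never arithmetically Cohen--Macaulay. For entries of any degree, we find the least degree of a nonlinear equation of the Rees ring and, for most $d$, all equations of that degree.
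\end{abstract}

\section{Introduction}

Let $R=K[x_1,\dots,x_d]$, let $\fm=(x_1,\dots,x_d)$, and let $I$ be an ideal generated by forms of one degree. The \emph{Rees ring} $\cR(I)=R[I\tau]$ and the \emph{special fiber} $\cF(I)=\cR(I)/\fm\cR(I)$ are the coordinate rings of the graph and the image of the rational map given by these forms. Two basic problems are to find the equations of these rings and to decide whether they are Cohen--Macaulay.

Much is known for certain matrices of linear forms. Under the condition $G_d$, Morey and Ulrich \cite{MU} found the equations for perfect ideals of height two and showed that the Rees ring is Cohen--Macaulay. Kustin, Polini, and Ulrich \cite{KPU1} found the equations for Gorenstein ideals of height three. Bruns, Conca, and Varbaro \cite{BCV} treated maximal minors. Cooper and Price \cite{CP} considered minors and Pfaffians of every size, and bounded the degrees of the equations by specializing from the generic case. Their results on the Cohen--Macaulay property apply when the Rees ring itself specializes.

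This paper concerns submaximal minors and their Pfaffian analogue, in the range where the Rees ring does not specialize. Here the rational map is matrix inversion. If the matrix parametrizes a linear space $L$ of matrices, then $\cF(I)$ is the coordinate ring of the \emph{reciprocal variety} $L^{-1}$. For symmetric matrices this is the variety of covariance matrices of a linear concentration model, studied by Sturmfels and Uhler \cite{SU}. For general $L$ its ideal is also a residual intersection of the ideal of generic submaximal minors.

We treat three types of matrices at once, with the following constants.
\[
\begin{array}{ll|ccc}
&\text{type}&\nu&\kappa(s)=s+\nu\binom s2&c_*\\ \hline
\text{(a)}&\text{ordinary } n\times n&2&s^2&4\\
\text{(b)}&\text{symmetric } n\times n&1&\binom{s+1}2&3\\
\text{(c)}&\text{alternating } 2n\times 2n&4&\binom{2s}2&7
\end{array}
\]
In type (c), a ``$j$-minor'' means a $2j\times2j$ Pfaffian. Let $K$ have characteristic zero, and let $I$ be the ideal of $(n-1)$-minors of a matrix $A$ whose entries are forms of one degree. Assume that $I$ has generic height and satisfies $G_d$. If $d\ge\kappa(n)$, then $I$ is of linear type \cite[Corollary 4.9]{CP}. So we assume that $c=\kappa(n)-d$ is positive.

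\begin{thmA}
Suppose that the entries of $A$ are linear and $n\ge7$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\cR(I)$ is Cohen--Macaulay.
\item[\rm(ii)] $\cF(I)$ is Cohen--Macaulay.
\item[\rm(iii)] Either $c\le c_*$, or $A$ is symmetric and $d\le5$.
\end{enumerate}
\end{thmA}

No genericity beyond $G_d$ is assumed, so the answer depends only on the type, $n$, and $d$. The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) hold for every $n$. For $n\le6$ we prove the remaining implication except in 21 cases, which are listed in Section 5.3 and which we leave open. For $c\le\kappa(2)$, statement (ii) can also be approached through linkage. We know of no earlier classification for larger $c$.

Our second result identifies the first nonlinear equations. Write $\cA_k(I)$ for the kernel of $\Sym_k(I)\to I^k$.

\begin{thmB}
Define $b$ by $\kappa(b)\le d<\kappa(b+1)$. Then $\cA_k(I)=0$ for $k<b$, and $\cA_b(I)\ne0$. If $d\ge\kappa(b)+2$, then $\cA_b(I)$ is isomorphic to the module of syzygies of the $(n-b)$-minors of $A$, modulo the syzygies that come from the generic matrix.
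\end{thmB}

The isomorphism is explicit, and in certain cases it gives the exact concentration degree of $\cA_b(I)$. This includes symmetric matrices, for which the bounds of \cite{CP} are not explicit.

Section 2 fixes notation and states the results we quote. Section 3 studies the generic Rees ring. We filter the powers of the generic ideal and apply Bott's theorem, following a method of Raicu, Weyman, and Witt \cite{RWW,RW,Ra}. Section 4 specializes to $A$ and proves Theorem B.

Section 5 proves Theorem A. The main point is that the generic Rees ring is symmetric in a matrix and its inverse. This symmetry turns the Cohen--Macaulay property of $\cF(I)$ into a vanishing statement (Proposition \ref{criterion}). It also lets us pass to smaller matrices without changing $c$ (Proposition \ref{descent}). For a suitable smaller matrix, a power of the determinant shows that the vanishing fails.

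\section{Notation, Conventions, and Background}

\begin{nota}
Throughout, $K$ is a field of characteristic zero and $n\ge3$. Our statements are insensitive to field extension, so we take $K$ algebraically closed. In type (c) we halve all sizes and ranks, and $\det$ and $\adj$ denote the Pfaffian and the Pfaffian adjoint. Then $\adj(X)X=\det(X)\,\mathrm{Id}$ in every type. The ideal of $j$-minors is written $I_j$. Note that $\kappa(s+1)-\kappa(s)=\nu s+1$.

Let $\MM_n$ be the space of matrices of the given type. Its dimension is $N=\kappa(n)$. The group $\mathrm{GL}_n\times\mathrm{GL}_n$, $\mathrm{GL}_n$, or $\mathrm{GL}_{2n}$ acts on it, and the matrices of corank $s$ form one orbit, of codimension $\kappa(s)$.

Let $X$ be the generic matrix, $S=K[X]$, and $J=I_{n-1}(X)$. The ring $S/I_{n-s+1}(X)$ is a Cohen--Macaulay domain of codimension $\kappa(s)$ \cite[Chapter 6]{We}. The ideal $J$ is of linear type \cite{Hu,Ko,Ba}.
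\end{nota}

\begin{data}\label{data}
Let $R=K[x_1,\dots,x_d]$ with $\kappa(2)\le d<N$. Let $A$ be a matrix of the given type whose entries are forms of degree $\delta\ge1$, and assume that
\[
\hgt I_{n-s+1}(A)\ge\min\{\kappa(s),d\}\qquad\text{for }2\le s\le n.
\]
Put $I=I_{n-1}(A)$ and $c=N-d$, and make $R$ an $S$-algebra by $X\mapsto A$.
\end{data}

By \cite[Proposition 3.1]{CP}, the inequalities say that $I$ has generic height and satisfies $G_d$.

\begin{nota}
Rees rings and symmetric algebras are bigraded. The variables of the base ring have degree $(1,0)$, and the generators of the ideal have degree $(0,1)$. We write $\cA(I)=\bigoplus_k\cA_k(I)$ for the kernel of $\Sym(I)\to\cR(I)$, and we grade $\cA_k(I)$ by the first degree. The ideal $I$ is of \emph{fiber type} if $\cA(I)$ is generated in first degree $0$. The largest degree in which a graded module $M$ is nonzero is $\topdeg M$. We use $\fm$ for the irrelevant ideal of either $R$ or $S$.
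\end{nota}

\begin{nota}\label{reps}
Write $S$ as $\Sym(E\otimes E')$, $\Sym(\Sym^2E)$, or $\Sym(\bigwedge^2E)$. For a weakly decreasing $\lambda\in\mathbb Z^n$, let $V_\lambda$ be
\[
\mathbb S_\lambda E\otimes\mathbb S_\lambda E',\qquad
\mathbb S_{2\lambda}E,\qquad\text{or}\qquad
\mathbb S_{(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)}E,
\]
respectively. The Cauchy formulas give $S[\det^{-1}]=\bigoplus_\lambda V_\lambda$, and $S$ is the sum over $\lambda_n\ge0$. The $j$-minors span $V_{(1^j)}$. The product of highest weight vectors of $V_\lambda$ and $V_{\lambda'}$ is a highest weight vector of $V_{\lambda+\lambda'}$. By \cite{DEP,Ab,AD},
\[
S\cdot V_\lambda=\bigoplus_{\lambda'\ge\lambda}V_{\lambda'},
\]
where the inequality is componentwise.

Let $\lambda^-$ be the partition formed by the absolute values of the negative entries of $\lambda$. For a partition $\mu$ with at most $n$ parts, put $\bar\mu=(-\mu_n,\dots,-\mu_1)$. Then $\lambda\ge\bar\mu$ if and only if $\lambda^-\subseteq\mu$. Define $S$-modules
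\[
U_b=\bigoplus_{|\lambda^-|\le b}V_\lambda,\qquad
M_\mu=SV_{\bar\mu}\Big/\sum_{\mu'\subsetneq\mu}SV_{\bar\mu'}=\bigoplus_{\lambda^-=\mu}V_\lambda .
\]
We grade $M_\mu$ so that $V_{\bar\mu}$ has degree $0$. Up to a twist, the $M_\mu$ are among the modules used in \cite{RWW,RW,Ra}.
\end{nota}

\begin{nota}\label{quoted}
We use the following theorems.

\emph{Bott's theorem} \cite[Corollary 4.1.9]{We}. Let $\mathcal Q$ and $\mathcal U$ be the tautological quotient bundle and subbundle on a Grassmannian, with $\mathcal Q$ of rank $\rho$. The bundle $\mathbb S_\alpha\mathcal Q\otimes\mathbb S_\beta\mathcal U$ has no cohomology unless the numbers $i-\alpha_i$ and $\rho+j-\beta_j$ are all distinct. If they are distinct, its cohomology is nonzero exactly in degree $\#\{(i,j):i-\alpha_i>\rho+j-\beta_j\}$. If $(\alpha,\beta)$ is weakly decreasing, this cohomology is the Schur module of weight $(\alpha,\beta)$.

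\emph{Popov's theorem} \cite{Po}. Let a connected reductive group act rationally on a finitely generated $K$-algebra. If the ring of invariants of a maximal unipotent subgroup has rational singularities, then so does the algebra.

\emph{Approximate resolutions} \cite[Proposition 3.6]{KPU2}. Let $C_\bullet$ be a graded complex of finite free $R$-modules in nonnegative homological degrees. If $\dim H_j(C)\le i+j$ for all $j\ge1$, then $H^i_\fm(H_0(C))$ is a graded subquotient of $H^d_\fm(C_{d-i})$.
\end{nota}

\section{The Generic Rees Ring}

Put $\cR=\cR(J)$, $Y=\adj(X)\tau$, and $\theta=\det(X)\tau$. Thus $\cR=K[X,Y]$ and $XY=\theta\,\mathrm{Id}$. The element $\theta$ has degree $(1,1)$ and lies in $\fm\cR$. Let $T=K[Y]$.

\begin{lem}\label{structure}\hfill
\begin{enumerate}
\item[\rm(i)] $J^b=\det(X)^b\,U_b$ for all $b\ge0$.
\item[\rm(ii)] $J^b:\det(X)^{b-1}=I_{n-b}(X)$ for $1\le b\le n-1$.
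\item[\rm(iii)] $(\cR/\theta\cR)_{(*,b)}\cong\bigoplus_{|\mu|=b}M_\mu$ as graded $S$-modules.
\item[\rm(iv)] $\cR$ is Cohen--Macaulay of dimension $N+1$.
\item[\rm(v)] $T$ is a polynomial ring in $N$ variables, and $\cR=\Sym_T(\cR_{(1,*)})$.
\end{enumerate}
\end{lem}

\begin{proof}
The forms of degree $b$ in the entries of $X^{-1}$ span $\bigoplus_{|\mu|=b}V_{\bar\mu}$. By \ref{reps} they generate $U_b$, which proves (i).

The module $U_b\cap\det(X)^{-1}S$ is the sum of the $V_\lambda$ with $\lambda^-\subseteq(1^b)$. It therefore equals $\det(X)^{-1}I_{n-b}(X)$, which proves (ii). Part (iii) follows from $\cR=\bigoplus_bU_b\theta^b$.

For (iv) we use the method of Bruns \cite{Br}. The ring of unipotent invariants of $\cR$ is the semigroup ring of the pairs $(\lambda,b)$ with $\lambda$ weakly decreasing and $b+\sum_{i>j}\lambda_i\ge0$ for $0\le j\le n$. This semigroup is finitely generated and normal, so its ring has rational singularities. By Popov's theorem so does $\cR$, and hence $\cR$ is Cohen--Macaulay.

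Finally, the $N$ independent entries of $Y=\theta X^{-1}$, together with $\theta$, are algebraically independent. We have $X=\adj(Y)\cdot\theta/\det Y$. So $\cR$, graded by the first degree, is the Rees ring of the ideal $I_{n-1}(Y)$ of $T$. That ideal is of linear type.
\end{proof}

\begin{lem}\label{bott}
Let $\mu$ have exactly $k$ nonzero parts.
\begin{enumerate}
\item[\rm(i)] $\pd_SM_\mu\le\kappa(k+1)-1+2(|\mu|-k)$.
\item[\rm(ii)] If $H^p_\fm(M_\mu)_e\ne0$ and $p+e\ge1$, then $e\le-c_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=n-k$. In types (b) and (c), let $\mathbb G$ be the Grassmannian of quotients of $E$ of rank $r$ and $2r$, respectively. In type (a), let $\mathbb G$ be the product of the Grassmannians of rank $r$ quotients of $E$ and $E'$. Let $\eta$ be $\mathcal Q\otimes\mathcal Q'$, $\Sym^2\mathcal Q$, or $\bigwedge^2\mathcal Q$, according to the type. It has rank $\kappa(r)$. Define a bundle $\mathcal V$ by the formula for $V_\lambda$, with the tautological subbundles in place of $E,E'$ and with $(-\mu_k,\dots,-\mu_1)$ in place of $\lambda$.

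By Bott's theorem, $\Sym\eta\otimes\mathcal V$ has no higher cohomology, and its module of sections $M'$ is $\bigoplus_{\lambda^-=\mu}V_\lambda$ as a representation. We claim that $M'\cong M_\mu$ as $S$-modules. Products of highest weight vectors show that $M'$ is generated by $V_{\bar\mu}$. So both modules are equivariant quotients of $S\otimes V_{\bar\mu}$. If $\lambda^-=\mu$, then the skew shape $\lambda/\bar\mu$ is a straight shape, so $V_\lambda$ occurs exactly once in $S\otimes V_{\bar\mu}$ by the Littlewood--Richardson rule. The two quotient maps therefore have the same kernel, proving the claim.

The scheme $\Spec_{\mathbb G}\Sym\eta$ is proper over $\Spec S$, and the preimage of the origin is the zero section. Hence
\[
H^p_\fm(M_\mu)=H^{p-\kappa(r)}\bigl(\mathbb G,\ \Sym(\eta^*)\otimes\det\eta^*\otimes\mathcal V\bigr).
\]
The irreducible summands of $\Sym(\eta^*)$ are indexed by sequences $0\le g_1\le\dots\le g_r$. The summand indexed by $g$ contributes in degree $e=-\kappa(r)-|g|$.

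Write the nonzero parts of $\mu$ as $m_1\le\dots\le m_k$. After subtracting a common constant, the two sequences in Bott's theorem are as follows.
\[
\begin{array}{c|cc|c}
&u_i&v_j&\varepsilon\\ \hline
\text{(a)}&i+g_i&j+m_j&2\\
\text{(b)}&i+2g_i&j+2m_j-1&1\\
\text{(c)}&i+g_{\lceil i/2\rceil}&j+m_{\lceil j/2\rceil}+1&1
\end{array}
\]
Here $i\le r$ and $j\le k$ in types (a) and (b), while $i\le2r$ and $j\le2k$ in type (c). The last column gives the number of factors of $\mathbb G$. A summand contributes only if the $u_i$ and $v_j$ are all distinct. In that case
\begin{equation}\label{pe}
p=\kappa(r)+\varepsilon w,\qquad p+e=\varepsilon w-|g|,\qquad\text{where } w=\#\{(i,j):u_i>v_j\}.
\end{equation}

(i) Since $N=\kappa(r)+\kappa(k)+\dim\mathbb G$, we have $N-p=\kappa(k)+\varepsilon\,\#\{(i,j):u_i<v_j\}$. The $u_i$ and $v_j$ are distinct positive integers, so at most $v_j-j$ of the $u_i$ lie below $v_j$. Therefore
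\[
N-p\le\kappa(k)+\varepsilon\sum_j(v_j-j)=\kappa(k)+2|\mu|+(\nu-2)k .
\]
The right side is the stated bound, and the Auslander--Buchsbaum formula finishes the proof.

(ii) By \eqref{pe} we have $w\ge1$. This forces $r\ge1$ and $|g|\ge1$. If $r\ge2$, then $-e\ge\kappa(2)+1\ge c_*$. So let $r=1$. Then $g$ is a single integer and $-e=1+g$.

In type (a), the $v_j$ below $u_1$ lie in $[2,g]$. So $w\le g-1$, and $2w>g$ gives $g\ge3$. In type (b) they lie in $[2,2g]$. So $w\le2g-1$, and $w>g$ gives $g\ge2$. In type (c) they lie in $[3,g]$ and come in consecutive pairs. Their number $w_0$ is thus even and at most $g-2$, and $w=2w_0$. Now $2w_0>g\ge w_0+2$ gives $w_0\ge4$, so $g\ge6$. In each type $1+g\ge c_*$.
\end{proof}

The same computation recovers the regularity of determinantal rings, which is known \cite{BH,Co}. For $2\le s\le n$,
\begin{equation}\label{regB}
\reg S/I_{n-s+1}(X)=(n-s)\bigl(1+\lfloor\nu(s-1)/2\rfloor\bigr).
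\end{equation}
Indeed, this ring is $H^0(\mathbb G,\Sym\eta)$ with $r=n-s$, so we may use the table with $k=s$ and all $m_j=0$. The ring is Cohen--Macaulay, so only the terms with every $u_i$ above every $v_j$ occur. The least possible $g_1$ is then $s$, $\lfloor s/2\rfloor$, or $2s+1$, and \eqref{pe} gives \eqref{regB}.

\begin{prop}\label{pd}
For $b\ge1$ put $\fa_b=J^b+(\det(X)^{b-1})$. Then $\pd S/J^b\le\kappa(b+1)$. If $b\ge2$, then $\pd S/\fa_b\le\kappa(b)+2$. For $b\le n-1$ there is an exact sequence
\begin{equation}\label{key}
0\to S/I_{n-b}(X)\xrightarrow{\ \det(X)^{b-1}\ }S/J^b\to S/\fa_b\to0 .
\end{equation}
\end{prop}

\begin{proof}
The bound in Lemma \ref{bott}(i) is nondecreasing in $k$ and in $|\mu|$. The module $J^b\cong U_b$ is filtered by the $M_\mu$ with $k\le|\mu|\le b$. So $\pd J^b\le\kappa(b+1)-1$.

The quotient of $\fa_b$ by the free module $\det(X)^{b-1}S$ is filtered by the $M_\mu$ with $|\mu|\le b$ and $\mu_1\ge2$. For these $k\le b-1$, so $\pd\fa_b\le\kappa(b)+1$. The sequence comes from Lemma \ref{structure}(ii).
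\end{proof}

\begin{prop}\label{vanishing}
If $e\ge-c_*$ and $p+e\ge1$, then $H^p_\fm(\cR)_{(e,*)}=0$.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
H^{p-1}_\fm(\cR/\theta\cR)_{(e+1,*)}\to H^p_\fm(\cR)_{(e,*)}\xrightarrow{\ \theta\ }H^p_\fm(\cR)_{(e+1,*)} .
\]
Its first term vanishes by Lemmas \ref{structure}(iii) and \ref{bott}(ii). The hypotheses persist when $e$ increases, so every power of $\theta$ is injective on $H^p_\fm(\cR)_{(e,*)}$. But $\theta\in\fm\cR$, so every element of this module is killed by a power of $\theta$.
\end{proof}

\section{The First Nonlinear Equations via Specialization}

The next lemma is a version of the specialization argument in \cite[Section 4]{CP}.

\begin{lem}\label{transverse}
Adopt Data \ref{data}. Let $\fa$ be $J^b$, $\fa_b$, or $I_j(X)$ with $1\le j\le n-1$. For $i\ge1$, the module $\Tor_i^S(S/\fa,R)$ has finite length, and it is zero if $i>\pd(S/\fa)-d$. Moreover, if $d>\kappa(2)$, then $\det A\ne0$.
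\end{lem}

\begin{proof}
Let $\fp\ne\fm$ be a homogeneous prime of $R$, and let $\fq$ be its contraction to $S$. Let $k$ be the corank of $A$ over the residue field of $\fp$. If $k\le1$, then $\fa_\fq=S_\fq$, since $\fa$ contains a power of $J$.

Let $k\ge2$. Permute the rows and columns, simultaneously in types (b) and (c), so that the lower right block of $X$ of size $n-k$ is invertible over $S_\fq$. Let $X'$ be its Schur complement. Then $S_\fq$ is a localization of a polynomial ring over $K[X']$, and $I_j(X)_\fq=I_{j-n+k}(X')S_\fq$. So $\fa_\fq$ is extended from $K[X']$.

The images of the $\kappa(k)$ independent entries of $X'$ generate $I_{n-k+1}(A)_\fp$. Since $\hgt\fp<d$, Data \ref{data} shows that they form a regular sequence. Hence $R_\fp$ is faithfully flat over $K[X']_{(X')}$, and the higher Tor modules vanish at $\fp$.

This proves finite length. The vanishing follows from the acyclicity lemma, applied to a minimal resolution of $S/\fa$ tensored with $R$.

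If $d>\kappa(2)$, take $\fp$ to be a minimal prime of $I$. Then $\det A$ is a unit times the image of $\det X'$ in $R_\fp$. This image is nonzero by faithful flatness.
\end{proof}

In particular $\Tor_1^S(S/J,R)=0$, so $J\otimes_SR=I$. Since $J$ is of linear type, we get $\Sym(I)=\cR\otimes_SR$. Hence, up to a shift,
\begin{equation}\label{Ator}
\cA_k(I)=\Tor_1^S(S/J^k,R).
\end{equation}

For a $b$-minor $Y_\sigma$ of $Y$, let $X^\sigma$ be the complementary $(n-b)$-minor of $X$. Choose its sign so that Jacobi's identity reads $Y_\sigma=\det(X)^{b-1}X^\sigma\tau^b$. Let $A^\sigma$ be the image of $X^\sigma$ in $R$. Let $Z$ be the module of tuples $(z_\sigma)$ over $R$ with $\sum z_\sigma A^\sigma=0$. Let $Z_0\subseteq Z$ be generated by the images of the syzygies of the $X^\sigma$. The following theorem contains Theorem B.

\begin{thm}[First nonlinear equations]\label{first}
Adopt Data \ref{data}, and define $b$ by $\kappa(b)\le d<\kappa(b+1)$.
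\begin{enumerate}
\item[\rm(i)] $\cA_k(I)=0$ for $k<b$, and $\cA_b(I)\ne0$.
\item[\rm(ii)] The map $Z/Z_0\to\cA_b(I)$ given by $(z_\sigma)\mapsto\sum z_\sigma Y_\sigma$ is injective if $d\ge\kappa(b)+1$. It is bijective if $d\ge\kappa(b)+2$.
\item[\rm(iii)] If $d=\kappa(b+1)-1$, then
\[
\topdeg\cA_b(I)=d(\delta-1)+\delta\,(n-b-1)\lfloor\nu b/2\rfloor .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Note that $2\le b\le n-1$. Put $B=S/I_{n-b}(X)$.

(i) For $k<b$ we have $\pd S/J^k\le\kappa(b)\le d$. So $\cA_k(I)=0$ by Lemma \ref{transverse} and \eqref{Ator}.

Suppose that $\cA_b(I)=0$. The modules $\Tor^S_i(S/J^b,R)$ are the Koszul homology of the entries of $X-A$ on $(S/J^b)\otimes_KR$. By the rigidity of Koszul homology, they vanish for all $i\ge1$. The minimal resolution of $S/J^b$ then specializes to a minimal resolution over $R$, so it has length at most $d$. But $I_{n-b}(X)$ is an associated prime of $S/J^b$ by \eqref{key}, and its height is $\kappa(b+1)>d$. This is a contradiction.

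(ii) We have $Z/Z_0=\Tor_1^S(B,R)$. By Jacobi's identity, the given map is the middle map of the following exact sequence, obtained from \eqref{key}:
\[
\Tor_2^S(S/\fa_b,R)\to\Tor_1^S(B,R)\to\Tor_1^S(S/J^b,R)\to\Tor_1^S(S/\fa_b,R).
\]
By Proposition \ref{pd} and Lemma \ref{transverse}, the first term vanishes for $d\ge\kappa(b)+1$. The last term vanishes for $d\ge\kappa(b)+2$.

(iii) Here $d\ge\kappa(b)+2$, so (ii) gives $\cA_b(I)\cong\Tor_1^S(B,R)(\delta(n-b))$. Let $C$ be the minimal resolution of $B$, tensored with $R$. It has length $d+1$, and all of its homology has finite length. Therefore
\[
H_1(C)\cong\ker\bigl(H^d_\fm(C_{d+1})\to H^d_\fm(C_d)\bigr).
\]
By minimality, this kernel contains the socle of $H^d_\fm(C_{d+1})$. As $B$ is Cohen--Macaulay, the largest shift in $C_{d+1}$ is $\delta(\reg B+d+1)$. So $\topdeg H_1(C)=\delta(\reg B+d+1)-d$. Now use \eqref{regB} with $s=b+1$.
\end{proof}

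In type (a), Cooper and Price proved that $\topdeg\cA_k(I)\le d(\delta-1)+\delta\lfloor(n-2)^2/4\rfloor$ for $k\ge n-1$ \cite[Theorem 5.2.6]{CP}. Part (iii), with $n\ge5$ odd and $b=(n-1)/2$, shows that the restriction on $k$ cannot be dropped.

\section{The Cohen--Macaulay Property}

In this section we adopt Data \ref{data} with $\delta=1$. Since $\hgt I_1(A)=d$, we have $R=S/(\ell_1,\dots,\ell_c)$ for independent linear forms $\ell_i$. They define a linear space $L\subseteq\MM_n$ of dimension $d$.

\subsection{Tools}

Let $\fn$ be the irrelevant ideal of $T$, and let $\fM=\fm+\fn$. Let $\cK=\Kos(\ell;\cR)$ be the Koszul complex, placed in cohomological degrees $-c,\dots,0$. Then $H^0(\cK)=\Sym(I)$. Form the exact triangle
\[
\mathcal E\to\cK\to\cR(I).
\]
By Lemma \ref{transverse}, the cohomology of $\mathcal E$ is $\fm$-power torsion. It lies in cohomological degrees $\le0$ and in first degrees $\ge0$. Therefore
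\begin{equation}\label{compare}
H^0_\fm(\cK)=\cA(I),\qquad H^i_\fm(\cK)=H^i_\fm(\cR(I))\quad\text{for }i\ge1.
\end{equation}
Since $\cR$ is Cohen--Macaulay of dimension $N+1$ and $\cK$ has length $c$, we also have
\begin{equation}\label{depthK}
H^j_\fM(\cK)=0\qquad\text{for }j\le d.
\end{equation}

Next, $\dim\cF(I)=d$. If $d=\kappa(2)$, this holds because $I$ is $\fm$-primary. Otherwise $\det A\ne0$, so inversion is birational from $L$ onto its image.

\begin{prop}\label{criterion}\hfill
\begin{enumerate}
\item[\rm(i)] If $H^i_\fm(\cR(I))_{(a,*)}=0$ for all $i\ge1$ and $a\ge0$, then $\cR(I)$ is Cohen--Macaulay.
\item[\rm(ii)] If $\cR(I)$ is Cohen--Macaulay, then so is $\cF(I)$.
\item[\rm(iii)] $\cF(I)$ is Cohen--Macaulay if and only if $H^i_\fm(\cR(I))_{(0,*)}=0$ for all $i\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The complex $\RG_\fM(\mathcal E)=\RG_\fn(\mathcal E)$ is zero in negative first degrees. So \eqref{depthK} gives $H^j_\fM(\cR(I))_{(a,*)}=0$ for $a<0$ and $j\le d$. For $a\ge0$ we have $\RG_\fm(\cR(I))_{(a,*)}=0$ by hypothesis, and hence $\RG_\fM(\cR(I))_{(a,*)}=0$. Thus $\cR(I)$ has depth $d+1$.

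(ii) Put $\cG=\RG_\fm(\cK)_{(0,*)}$ and $\cH=\RG_\fm(\cR(I))_{(0,*)}$. These are bounded complexes of graded $T$-modules with finitely generated cohomology. In first degree zero, $\cK\to\cR(I)$ is the surjection $T\to\cF(I)$. Call its kernel $P$. We obtain a triangle $P\to\cG\to\cH$.

For $j\le d$ we have $H^j_\fn(\cG)=0$ by \eqref{depthK}, and $H^j_\fn(T)=0$ because $d<N$. Hence
\begin{equation}\label{FH}
H^j_\fn(\cF(I))\cong H^{j+1}_\fn(P)\cong H^j_\fn(\cH)=H^j_\fM(\cR(I))_{(0,*)}\qquad\text{for }j\le d-1 .
\end{equation}
This proves (ii).

(iii) Put $Q^i=H^i(\cH)$, and note that $Q^0=0$. If every $Q^i$ is zero, then $\cF(I)$ is Cohen--Macaulay by \eqref{FH}.

For the converse, we first show that $\dim Q^i\le d-1-i$ for $i\ge1$. Let $\Gamma=\Proj\cR(I)$, taken with respect to the first degree. It is irreducible of dimension $d$, and $\Gamma\to\Spec\cF(I)$ is generically finite. Since $\cA(I)$ is $\fm$-power torsion, $\Gamma=\Proj\Sym(I)$. By Lemma \ref{structure}(v), $\Sym(I)=\cR/(\ell)$ is the symmetric algebra of a $T$-module.

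So the fiber of $\Gamma$ over a point $\fp\in\Spec\cF(I)$ is a projective space. If it has dimension $f$, then $\cR(I)_\fp$ is a quotient of a polynomial ring $T_\fp[z_0,\dots,z_f]$. Thus $H^i_\fm(\cR(I)_\fp)$ vanishes for $i>f+1$. For $i=f+1$ it is a quotient of $H^{f+1}_{(z)}(T_\fp[z])$, which is zero in degree $0$.

Hence $Q^i$ is supported on the closed set where the fibers have dimension at least $i$. The preimage of this set is a proper closed subset of $\Gamma$. So the set has dimension at most $d-1-i$, as claimed.

It follows that $H^j_\fn(\cH)=0$ for $j\ge d$. If $\cF(I)$ is Cohen--Macaulay, then \eqref{FH} gives the same vanishing for $j<d$. A bounded complex with finitely generated graded cohomology and no local cohomology is exact. So every $Q^i$ is zero.
\end{proof}

By \eqref{compare}, the condition in (iii) says that $\cG$ has no cohomology in positive degrees. Such a condition can be tested on derived fibers, and this is what makes the next proposition work.

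\begin{prop}[Passage to smaller matrices]\label{descent}
Let $3\le k<n$, and suppose that $\kappa(k)-c\ge\kappa(2)$. There is a linear matrix $A'$ of size $k$, in $\kappa(k)-c$ variables, that satisfies Data \ref{data} and has the following property. If $\cF(I)$ is Cohen--Macaulay, then so is $\cF(I_{k-1}(A'))$.
\end{prop}

\begin{proof}
Embed $\MM_k$ in $\MM_n$ as the upper left block. Let $O_r\subseteq\MM_n$ be the orbit of matrices of rank $r$. For $1\le r\le n-1$, the set $L\cap O_r$ has codimension at least $c$ in $O_r$. For $r\le n-2$ this follows from Data \ref{data}. For $r=n-1$ it holds because $d>\kappa(2)$, so that $\det A\ne0$.

Replace $L$ by a general translate under the group. Kleiman's transversality theorem \cite{Kl} gives
\[
\dim(L\cap\MM_k\cap O_r)\le\kappa(k)-\kappa(k-r)-c\qquad\text{for }1\le r\le k .
\]
So $L'=L\cap\MM_k$ has codimension $c$ in $\MM_k$, and a matrix $A'$ parametrizing $L'$ satisfies Data \ref{data}. The equations of $L'$ are the restrictions $\ell_i'$ of the $\ell_i$ to $\MM_k$. Let $\cR'$, $T'$, and $\cG'$ be the analogues of $\cR$, $T$, and $\cG$ for $A'$.

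Write $X$ and $Y$ in blocks, with upper left block of size $k$. Invert $\Delta=\det Y_{22}$, and put $Y'=Y_{11}-Y_{12}Y_{22}^{-1}Y_{21}$ and $X'=X_{11}$. From $X=\theta Y^{-1}$ we get $X'Y'=\theta\,\mathrm{Id}$ and
\begin{equation}\label{blocks}
\begin{gathered}
X_{12}=-X'Y_{12}Y_{22}^{-1},\qquad X_{21}=-Y_{22}^{-1}Y_{21}X',\\
X_{22}=\theta Y_{22}^{-1}+Y_{22}^{-1}Y_{21}X'Y_{12}Y_{22}^{-1}.
\end{gathered}
\end{equation}
Let $C=K[Y_{12},Y_{21},Y_{22},\Delta^{-1}]$. Then $T_\Delta=C[Y']$ and $\cR_\Delta=C\otimes_KK[X',Y']$, and we may identify $K[X',Y']$ with $\cR'$. The ideal $\fm\cR_\Delta$ is generated by the entries of $X'$.

Fix an invertible constant matrix $D$ of the given type and of size $n-k$. Let $p_1,\dots,p_N$ be the independent entries of $Y'$, $Y_{12}$, $Y_{21}$, and $Y_{22}-D$. They generate a maximal ideal $\fp$ of $T_\Delta$. By \eqref{blocks}, each $\ell_i(X)-\ell_i'(X')$ is a combination of the $p_j$ with coefficients of first degree one. So we have maps that preserve the first degree,
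\[
\Kos(p,\ell;\cR_\Delta)\cong\Kos(p,\ell';\cR_\Delta)\longrightarrow\Kos(Y',\ell';\cR').
\]
The second map is a quasi-isomorphism, because the $p_j$ lying in $C$ form a regular sequence with quotient $K$. Apply $\RG_\fm$ and take first degree zero. The result is
\[
\cG\otimes^{\mathrm L}_TT_\Delta/\fp\ \simeq\ \cG'\otimes^{\mathrm L}_{T'}K .
\]

Suppose that $\cF(I)$ is Cohen--Macaulay. Then $\cG$ has no cohomology in positive degrees, so neither does the left side. By Nakayama's lemma, the top cohomology of $\cG'$ survives on the right side. So $\cG'$ has no cohomology in positive degrees. Proposition \ref{criterion}(iii) finishes the proof.
\end{proof}

\subsection{The Cohen--Macaulay Cases}

\begin{thm}[Small codimension]\label{smallc}
If $c\le c_*$, then $\cR(I)$ and $\cF(I)$ are Cohen--Macaulay. If $c\le c_*+1$, then $\cA(I)$ is concentrated in first degree $0$. In that case $I$ is of fiber type and $\fm\cA(I)=0$.
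\end{thm}

\begin{proof}
The module $H^i_\fm(\cK)_{(a,*)}$ is filtered by subquotients of direct sums of the modules $H^{i+j}_\fm(\cR)_{(a-j,*)}$ with $0\le j\le c$. By Proposition \ref{vanishing}, it vanishes if $i+a\ge1$ and $a-c\ge-c_*$.

For $c\le c_*$, this covers all $i\ge1$ and $a\ge0$. So \eqref{compare} and Proposition \ref{criterion} give the first claim. For $c\le c_*+1$, it covers $i=0$ and all $a\ge1$. By \eqref{compare}, this is the second claim.
\end{proof}

In type (a) with $n=3$, the second claim is \cite[Corollary 5.2.7]{CP}.

\begin{thm}[Symmetric matrices in few variables]\label{smalld}
In type {\rm(b)}, suppose that $d\le5$. Then every power of $I$ has a linear resolution, and $\cR(I)$ and $\cF(I)$ are Cohen--Macaulay.
\end{thm}

\begin{proof}
By \eqref{regB}, $J$ has a linear resolution. By Lemma \ref{transverse}, it specializes to a resolution $F$ of $I$. Let $C$ be the $b$th symmetric power of the complex $F$. In characteristic zero, $C$ is a direct summand of $F^{\otimes b}$.

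Thus $C_j$ is generated in degree $(n-1)b+j$, and $H_0(C)=\Sym_b(I)$. The higher homology of $C$ is supported on $V(I)$, which has dimension $d-3\le2$. Since $\cA_b(I)$ has finite length, $H^i_\fm(I^b)=H^i_\fm(H_0(C))$ for $i\ge1$. By \ref{quoted}, this module is a subquotient of $H^d_\fm(C_{d-i})$.

So $\topdeg H^i_\fm(I^b)\le(n-1)b-i$. Hence $I^b$ has a linear resolution, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{The Remaining Cases}

For $2\le s<k$, define an interval of integers
\[
W(k,s)=\bigl\{c:\ \kappa(s)\le\kappa(k)-c<\kappa(s)+(k-s)\lfloor\nu(s-1)/2\rfloor\bigr\}.
\]

\begin{thm}\label{windows}
If $c\in W(k,s)$ for some $2\le s<k\le n$, then neither $\cF(I)$ nor $\cR(I)$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
By Proposition \ref{criterion}(ii), it suffices to treat $\cF(I)$. By Proposition \ref{descent}, we may assume that $k=n$. Put $b=s-1$ and $q=d-\kappa(s)\ge0$, and let $\bar B=R/I_{n-b}(A)$.

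By Lemma \ref{transverse}, the resolution of $S/I_{n-b}(X)$ specializes to one of $\bar B$. So $\bar B$ is Cohen--Macaulay of dimension $q$, and its regularity is given by \eqref{regB}. The hypothesis $c\in W(n,s)$ therefore says that
\[
n-b\le\reg\bar B-q=\topdeg H^q_\fm(\bar B).
\]
If $q\ge1$, then $H^q_\fm(\bar B)$ is nonzero in every degree up to its top degree. If $q=0$, the same is true in every nonnegative degree. Hence $H^q_\fm(\bar B)_{n-b}\ne0$.

If $b=1$, then $\fa_b=S$. If $b\ge2$, then $\pd S/\fa_b\le\kappa(b)+2\le\kappa(s)\le d$. In both cases $\Tor_i^S(S/\fa_b,R)=0$ for $i\ge1$, and $H^{q-1}_\fm(R/\fa_bR)=0$. So \eqref{key} stays exact after tensoring with $R$, and it gives injections
\[
H^q_\fm(\bar B)\bigl(-n(b-1)\bigr)\hookrightarrow H^q_\fm(R/I^b)\hookrightarrow H^{q+1}_\fm(I^b).
\]
The second map is injective because $q<d$.

Since $(n-b)+n(b-1)=(n-1)b$, we conclude that $H^{q+1}_\fm(\cR(I))_{(0,b)}\ne0$. Now apply Proposition \ref{criterion}(iii).
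\end{proof}

\begin{proof}[Proof of Theorem A]
Theorems \ref{smallc} and \ref{smalld} prove (iii)$\Rightarrow$(i), and Proposition \ref{criterion} proves (i)$\Rightarrow$(ii).

Suppose that (iii) fails. Put $d_0=4,6,6$ in types (a), (b), (c), respectively. Then $c_*<c\le\kappa(n)-d_0$. By Theorem \ref{windows}, it is enough to find an interval $W(k,s)$ with $k\le n$ that contains $c$.

First suppose that $\kappa(k-1)-d_0<c\le\kappa(k)-d_0$ for some $k$ with $7\le k\le n$. Then $\kappa(k)-c$ lies in $[d_0,\,d_0+\nu(k-1)]$. The following table lists the values of $\kappa(k)-c$ covered by two choices of $s$.
\[
\begin{array}{c|c|ll}
&[d_0,\,d_0+\nu(k-1)]&&\\ \hline
\text{(a)}&[4,\,2k+2]&s=2:\ [4,\,k+1]&s=3:\ [9,\,2k+2]\\
\text{(b)}&[6,\,k+5]&s=3:\ [6,\,k+2]&s=4:\ [10,\,k+5]\\
\text{(c)}&[6,\,4k+2]&s=2:\ [6,\,2k+1]&s=3:\ [15,\,4k+2]
\end{array}
\]
Since $k\ge7$, the two intervals leave no gap.

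It remains to treat $c_*<c\le\kappa(6)-d_0$. This is the range $[5,32]$, $[4,15]$, or $[8,60]$, according to the type. It is covered by the following intervals, all of which have $k\le7$.
\[
\begin{array}{lll}
\text{type (a)}&\text{type (b)}&\text{type (c)}\\ \hline
W(3,2)=[5,5]&W(4,3)=[4,4]&W(3,2)=[8,9]\\
W(4,3)=[6,7]&W(5,4)=[5,5]&W(4,3)=[10,13]\\
W(6,5)=[8,11]&W(7,6)=[6,7]&W(6,5)=[14,21]\\
W(4,2)=[11,12]&W(5,3)=[8,9]&W(4,2)=[19,22]\\
W(5,3)=[13,16]&W(7,5)=[10,13]&W(5,3)=[23,30]\\
W(6,4)=[15,20]&W(6,3)=[13,15]&W(6,4)=[27,38]\\
W(5,2)=[19,21]&&W(5,2)=[34,39]\\
W(6,3)=[22,27]&&W(6,3)=[40,51]\\
W(7,4)=[25,33]&&W(7,4)=[46,63]
\end{array}
\]
This completes the proof.
\end{proof}

For $n\le6$, the intervals $W(k,s)$ with $k\le n$ give the conclusion of Theorem A except for the following values of $c$. We do not decide these cases.
\[
\begin{array}{c|ccc}
&n=4&n=5&n=6\\ \hline
\text{(a)}&8,9,10&10,17,18&28\\
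\text{(b)}&\text{none}&6,7&7,12\\
\text{(c)}&14,\dots,18&18,31,32,33&52
\end{array}
\]

A general linear space meets every rank stratum in the expected dimension, so it satisfies Data \ref{data}. We end with the resulting statement for linear concentration models.

\begin{cor}
Let $L$ be a general $d$-dimensional space of symmetric $n\times n$ matrices, where $3\le d<\binom{n+1}2$. Suppose that $n\ge7$ or $n\le4$. Then the reciprocal variety $L^{-1}$ is arithmetically Cohen--Macaulay if and only if $d\le5$ or $d\ge\binom{n+1}2-3$.
\end{cor}

The smallest failure occurs for $n=4$ and $d=6$. Here the proof of Theorem \ref{windows} gives the obstruction explicitly. If $g$ is a quadric outside $I_2(A)$, then the sextic $g\cdot\det A$ lies in the saturation of $I^2$, but it is not a quadratic form in the $3$-minors of $A$.

\end{document}
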